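\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ind}{\operatorname{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Connected Quandles of Squarefree Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a prime $p\neq 3$, a Galkin quandle of order $3p$ is a conjugacy class of reflections or glide reflections of the affine plane over $\F_p$. We show that glide reflections govern connected quandles of every squarefree order. Each such quandle is obtained by successive {\it glide extensions} from a unique {\it seed}, which is built from conjugacy classes in almost simple groups. The linear parts of the extensions are reductions of $p$-adic reflection groups from a short list. When the inner automorphism group is solvable, the seed is a point. In this case we list all the quandles, determine their isomorphism classes, and count them by a closed formula analogous to H\"older's formula for groups. In particular, we classify and enumerate the Latin quandles of every squarefree order and the Bruck loops of every odd squarefree order.
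\end{abstract}

\section{Introduction}

Quandles axiomatize conjugation in a group. They occur as colors for knot diagrams, as solutions of the Yang--Baxter equation, and, when they are Latin, as one-sided distributive quasigroups. The colors on a knot diagram generate a connected quandle, and the classification of finite connected quandles is a basic problem of the subject. They have been listed by computer up to order $47$ \cite{Ven,HSV}. The known classifications by order concern orders with few prime factors: $p$ \cite{ESG}, $p^2$ \cite{Gra}, $p^3$ \cite{BB}, $2p$ \cite{McC}, and, for non-simple quandles, $pq$ and $4p$ \cite{Bon}.

For groups, H\"older \cite{Hol} settled all squarefree orders in 1895, and involutive solutions of the Yang--Baxter equation of squarefree size were studied in \cite{CO}. One difficulty for quandles is that the inner automorphism group need not have squarefree order. Another is that Sylow's theorem fails. Both appear in Galkin's non-medial Latin quandles of order $3p$ \cite{Gal}, which were generalized and classified in terms of pointed abelian groups by Clark, Elhamdadi, Hou, Saito and Yeatman \cite{CEHSY}. Bonatto \cite{Bon} showed that for odd primes $q<p$ there are two non-Alexander Latin quandles of order $pq$ if $q\mid p^2-1$, and none otherwise. The involutory case is equivalent to the classification of Bruck loops of order $pq$ by Kinyon, Nagy and Vojt\v echovsk\'y \cite{KNV}. These are the closest earlier results.

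In this paper we treat all squarefree orders. We interpret the marked point of \cite{CEHSY} as the translation part of a glide reflection, and we prove that every connected quandle of squarefree order is an iterated extension, by glide reflections, of a uniquely determined seed. For quandles with solvable inner automorphism group, which include all Latin quandles, this leads to a complete list and a counting formula. The list contains new families attached to the complex reflection groups $G(m,m,3)$, $G(m,m,4)$ and $G_8$. In the non-solvable case our result is a structure theorem: we describe the seeds, but we do not enumerate them.

After the preliminaries of Section~\ref{prelimsec}, glide extensions are defined in Section~\ref{defsec}. The structure theorem (Theorem~\ref{structthm}) is proved in Section~\ref{structsec}. The isomorphism classes in the solvable case are determined in Section~\ref{isomsec} (Theorem~\ref{isomthm}). In Section~\ref{propsec} we identify the Latin and involutory quandles, and count (Theorem~\ref{countthm}).

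\section{Preliminaries}\label{prelimsec}

We recall some definitions and refer to \cite{AG,HSV} for details. All quandles are finite. Permutations and linear maps act on the right, and $p,q$ denote primes unless stated otherwise.

A {\it quandle} is a non-empty set $X$ with an operation $*$ such that $x*x=x$ and each map $\R_y:x\mapsto x*y$ is an automorphism. These maps generate the group $\Inn(X)$. A group is regarded as a quandle by $g*h=h^{-1}gh$. We use the following terms.

\begin{itemize}
\setlength{\itemsep}{-2pt}
\item $X$ is {\it connected} if $\Inn(X)$ is transitive, and {\it solvable} if $\Inn(X)$ is solvable.
\item $X$ is {\it Latin} if every map $y\mapsto x*y$ is bijective, and is a {\it kei} if $\R_y^2=1$ for all $y$.
\item A surjective homomorphism $f:Y\to X$ is a {\it covering} if $f(y)=f(y')$ implies $\R_y=\R_{y'}$.
\end{itemize}

A surjection $Y\to X$ of connected quandles has fibres of equal size, so $|X|$ divides $|Y|$. It induces a surjection $\Inn(Y)\to\Inn(X)$, whose kernel is central for a covering. The orbits of a normal subgroup $N$ of $\Inn(X)$ form a quotient quandle $X/N$, and $\Inn(X/N)$ is a quotient of $\Inn(X)/N$.

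A {\it triple of index $n$} is $(G,H,s)$, where $G$ is a finite group, $H$ is a subgroup of index $n$, and $s$ is a central element of $H$ whose conjugates generate $G$. This is a slight variant of the quandle envelopes of \cite{HSV}. Note that $G=G'\langle s\rangle$.

If $X$ is connected and $\theta_1,\dots,\theta_k$ are homomorphisms from $X$ to finite groups, let $G$ be generated by the elements
$$s_x=(\R_x,\theta_1(x),\dots,\theta_k(x)),\qquad x\in X.$$
It acts on $X$, and $g^{-1}s_xg=s_{xg}$. Hence the kernel of the action is central, and for $e\in X$ with stabilizer $H$ we get a triple $(G,H,s_e)$ of index $|X|$. We call it the triple {\it generated by} $\theta_1,\dots,\theta_k$.

\begin{lemma}\label{chieflem}
Let $(G,H,s)$ be a triple of squarefree index.

$(A)$ For each $p$, a chief series of $G$ has at most one non-central factor $V$ that is a $p$-group, and this factor satisfies $|V:C_V(s)|=p$.

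$(B)$ Every non-abelian chief factor $T$ is simple, and $|T:C_T(s)|$ is squarefree.
\end{lemma}
{\it Proof.\/}
For a chief factor $V=N/M$ we have $|HN:HM|=|N:(N\cap H)M|$, and $(N\cap H)M/M$ is centralized by $s$. Hence the product of the numbers $|V:C_V(s)|$ over a chief series divides $|G:H|$. A factor centralized by $s$ is central, so $(A)$ follows.

Let $V=T^k$ with $T$ non-abelian simple. If $k>1$, then $s$ has a cycle of length at least $2$ on the simple factors. The fixed points of $s$ in the product of the factors of this cycle project injectively to one factor. Then $|T|$ divides $|V:C_V(s)|$. This is impossible, since groups of squarefree order are solvable.
$\Box$

\section{Definition and notation for glide extensions}\label{defsec}

In this section $X$ is a connected quandle and $V$ is a finite vector space over $\F_p$. A {\it reflection} is an element $s\in{\rm GL}(V)$ such that $s-1$ has rank one. It is either diagonalizable or a transvection.

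A {\it reflection representation} of $X$ is a homomorphism $\rho:X\to{\rm GL}(V)$ whose values are reflections and generate an irreducible group $W$. Then $\rho(X)$ is a conjugacy class of $W$. We write $L_x$ for the line $V(\rho(x)-1)$. These lines span $V$. We call $\rho$ {\it admissible} if $p$ is odd or $\dim V=2$.

\begin{definition}{\rm
A {\it glide} for $\rho$ is a family $c$ of cosets $c_x\in V/L_x$, $x\in X$, such that $c_{x*y}=c_x\rho(y)$. The {\it glide extension} $X[V,c]$ is the set $\{(x,v): x\in X,\ v\in c_x\}$ with the operation
\begin{equation}\label{op}
(x,v)*(y,w)=\bigl(x*y,\ v\rho(y)+w-w\rho(x*y)\bigr).
\end{equation}
}\end{definition}

This is a special case of the extensions of \cite{AG}. If $\theta(x,v)\in\Aff(V)$ denotes the affine map $u\mapsto u\rho(x)+v$, then \eqref{op} is conjugation of these maps, so $X[V,c]$ is a quandle of order $p|X|$. The map $\theta(x,v)$ has a fixed point if and only if $c=0$. Multiplying $c$ by a non-zero scalar does not change the isomorphism class of $X[V,c]$.

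\begin{lemma}\label{connlem}
The quandle $Y=X[V,c]$ is connected. The translations form a non-central minimal normal subgroup $V$ of $\Inn(Y)$, whose orbits are the fibres of $Y\to X$. If $X$ is solvable, then so are $Y$ and $W$.
\end{lemma}
{\it Proof.\/}
Let $\Gamma\le\Inn(X)\times\Aff(V)$ be generated by the pairs $(\R_x,\theta(x,v))$. It acts on $Y$ with image $\Inn(Y)$. The ratios of the generators over $x$ are the translations by $L_x$, so $\Gamma=V\rtimes\Gamma_0$, where $\Gamma_0$ is the group of the triple generated by $\rho$. The translation by $u$ sends $(x,v)$ to $(x,v+u-u\rho(x))$. Thus $V$ is transitive on each fibre, and it acts faithfully because it is irreducible. Finally, $\Gamma_0$ is a central extension of $\Inn(X)$ and maps onto $W$.
$\Box$

\begin{lemma}\label{vanlem}
Let $(G,H,s)$ be a triple of index prime to $p$, and let $V$ be an irreducible $\F_pG$-module on which $s$ acts as a reflection, with $L=V(s-1)$. Suppose that $s$ is diagonalizable on $V$, or that $|V|=4$. Then $H^i(G,V)=0$ for all $i$. In the first case $V$ is a direct summand of $\Ind_H^GL$.
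\end{lemma}
{\it Proof.\/}
In the first case let $\pi$ be the projection onto $L$ along the fixed hyperplane of $s$. It commutes with $H$. The sum of $g^{-1}\pi g$ over the cosets $Hg$ is a $G$-endomorphism of $V$ with trace $|G:H|\ne0$, so it is invertible. It factors through $\Ind_H^GL$, and therefore $V$ is a summand. By Shapiro's lemma $H^i(G,V)$ is a summand of $H^i(H,L)$. The latter is zero, because the central element $s$ acts on $L$ by a scalar different from $1$.

If $|V|=4$, let $K=C_G(V)$, so that $G/K={\rm GL}_2(2)$. Since $K\cap H$ has odd index in $K$, restriction embeds $H^j(K,\F_2)$ in $H^j(K\cap H,\F_2)$. The element $s$ centralizes $K\cap H$. Hence $s$, and therefore $G$, acts trivially on $H^j(K,\F_2)$. So $H^j(K,V)$ is a sum of copies of $V$. As a ${\rm GL}_2(2)$-module $V$ is projective and has no non-zero fixed vector. Thus the Hochschild--Serre spectral sequence vanishes.
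$\Box$

\begin{table}[ht]
$$
\begin{array}{llll}
W & \dim V & |\rho(X)| & \mbox{condition on } p\\ \hline
\mbox{cyclic} & 1 & 1 & |W| \mbox{ divides } p-1\\
G(m,m,2),\ m\ge3 \mbox{ odd} & 2 & m & p\equiv\pm1 \pmod m\\
G(1,1,r)=S_r,\ r\ge5 & r-1 & \binom r2 & \\
G(m,m,r),\ m\ge2,\ r\ge3 & r & m\binom r2 & p\equiv1\pmod m\\
G_8 & 2 & 6 & p\equiv1\pmod4\\
G_{22} & 2 & 30 & p\equiv1,9\pmod{20}\\
G_{23} & 3 & 15 & p\equiv\pm1\pmod5\\
G_{24} & 3 & 21 & p\equiv1,2,4\pmod7
\end{array}
$$
\caption{Linear parts of glide extensions, in the notation of \cite{ST}}\label{grouptab}
\end{table}

\begin{proposition}\label{tabprop}
Let $\rho$ be an admissible reflection representation such that $|\rho(X)|$ is squarefree and prime to $p$. Then $W$ is the reduction modulo $p$ of one of the complex reflection groups in Table~\ref{grouptab}, and $\rho(X)$ is the reduction of a class of complex reflections. If $p$ is odd, the elements of $\rho(X)$ are diagonalizable.
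\end{proposition}
{\it Proof.\/}
If $p=2$, then $W={\rm GL}_2(2)$ is the reduction of $G(3,3,2)$. Let $p$ be odd, $d=\dim V$ and $s\in\rho(X)$. An irreducible group generated by transvections over $\F_p$ is ${\rm SL}(V)$ or ${\rm Sp}(V)$ \cite{McL1}. A class of transvections has size $(p^d-1)(p^{d-1}-1)/(p-1)$ in ${\rm SL}(V)$ for $d\ge3$, and size $(p^d-1)/2$ in ${\rm Sp}(V)$. Both are divisible by $4$. Hence $s$ is diagonalizable.

By Lemma~\ref{vanlem} for the triple $(W,C_W(s),s)$, the module $V$ is a summand of a module induced from a line. So it has trivial source, and it lifts to a lattice over the $p$-adic integers \cite[Corollary 3.11.4]{Ben}. The order of $s$ divides $p-1$, so $s$ acts on the lift as a reflection. The resulting representation over $\Q_p$ is faithful and irreducible. It is absolutely irreducible, since its endomorphisms preserve the image of $s-1$. Embedding $\Q_p$ in $\mathbb C$, we see that $W$ is an irreducible complex reflection group whose character field embeds in $\Q_p$.

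Each orbit of reflecting hyperplanes gives a non-trivial linear character that is trivial on the reflections of the other orbits. Since one class generates $W$, there is just one orbit, and its size is $|\rho(X)|$. In the Shephard--Todd classification \cite{ST,LT} the groups with one orbit are the cyclic groups, $G(m,m,2)$ with $m$ odd, $G(m,m,r)$ with $r\ge3$, and the following, listed with their numbers of hyperplanes:
$$
\begin{array}{l}
G_4\,(4),\ G_8\,(6),\ G_{12}\,(12),\ G_{16}\,(12),\ G_{20}\,(20),\ G_{22}\,(30),\ G_{23}\,(15),\\
G_{24}\,(21),\ G_{25}\,(12),\ G_{27}\,(45),\ G_{29}\,(40),\ G_{30}\,(60),\ G_{31}\,(60),\\
G_{32}\,(40),\ G_{33}\,(45),\ G_{34}\,(126),\ G_{35}\,(36),\ G_{36}\,(63),\ G_{37}\,(120).
\end{array}
$$
We keep the squarefree numbers, and use $G(1,1,3)=G(3,3,2)$ and $G(1,1,4)=G(2,2,3)$. The conditions on $p$ express that the character field embeds in $\Q_p$, as in \cite{CE}.
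$\Box$

\bigskip

An {\it affine representation} of $X$ in characteristic $p$ is a homomorphism $\theta:X\to\Aff(V)$ with two properties: its linear part $\rho$ is an admissible reflection representation with $p\nmid|\rho(X)|$, and the group generated by $\theta(X)$ contains all translations. For example, if $\rho$ is admissible and $p\nmid|X|$, then the map $\theta$ on $X[V,c]$ is an affine representation.

\begin{lemma}\label{uniqlem}
If $|X|$ is squarefree, any two affine representations of $X$ in the same characteristic are conjugate by an affine isomorphism.
\end{lemma}
{\it Proof.\/}
Let $(G,H,s)$ be the triple generated by the two representations. Then $G$ maps onto $V\rtimes W$ and $V'\rtimes W'$, so $V$ and $V'$ are non-central chief factors of $G$. They are isomorphic by Lemma~\ref{chieflem}, and we identify them.

The translation parts of the two representations are $1$-cocycles $G\to V$. On $K=C_G(V)$ they restrict to surjective $G$-homomorphisms. These have the same kernel, since otherwise $K$ maps onto $V\oplus V$, contrary to Lemma~\ref{chieflem}. After changing the identification we may assume that they agree on $K$. Their difference is then a cocycle of $W$. By Proposition~\ref{tabprop} and Lemma~\ref{vanlem} we have $H^1(W,V)=0$. Hence the representations are conjugate by a translation.
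$\Box$

\bigskip

Suppose now that $\rho$ is not admissible, so that $p=2$ and $\dim V\ge3$. Write $v\rho(x)=v+\alpha_x(v)r_x$, where $L_x=\{0,r_x\}$, and put $\mu(x,y)=\alpha_x(r_y)$. A {\it binary extension} of $X$ is a quandle on $X\times\F_2$ with operation
\begin{equation}\label{bin}
(x,a)*(y,b)=\bigl(x*y,\ a+\mu(x,y)b+\tau(x,y)\bigr).
\end{equation}
We have $\mu(x,x)=0$, $\mu(x*z,y*z)=\mu(x,y)$ and $\mu(x*y,z)=\mu(x,z)+\mu(x,y)\mu(y,z)$. Hence \eqref{bin} defines a quandle exactly when $\tau:X\times X\to\F_2$ satisfies the linear equations $\tau(x,x)=0$ and
$$\tau(x,y)+\tau(x*y,z)=\tau(x,z)+\tau(x*z,y*z)+\mu(x,y)\tau(y,z).$$
The maps $\R_{(y,0)}^{-1}\R_{(y,1)}$ generate a normal subgroup isomorphic to $V$, where $v$ acts by $(x,a)\mapsto(x,a+\alpha_x(v))$. In particular a binary extension is connected.

\begin{proposition}\label{splitprop}
Let $Y$ be a connected quandle of squarefree order, and let $V$ be a non-central minimal normal subgroup of $\Inn(Y)$ that is a $p$-group. Then $X=Y/V$ has order $|Y|/p$, and $V$ is a reflection representation of $X$. If it is admissible, then $Y\cong X[V,c]$ for some glide $c$. Otherwise $Y$ is a binary extension of $X$.
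\end{proposition}
{\it Proof.\/}
Let $(G,H,s)$ be the triple of $Y$ with $G=\Inn(Y)$. The orbits of $V$ have a common size, which is a power of $p$ dividing $|Y|$, and so is $p$. Since $\R_{yv}=v^{-1}\R_yv$, the action of $\R_y$ on $V$ depends only on the image of $y$ in $X$. It is a reflection by Lemma~\ref{chieflem}.

In the admissible case, Proposition~\ref{tabprop} and Lemma~\ref{vanlem} for $(G/V,HV/V,sV)$ give $H^2(G/V,V)=0$. So $G$ splits over $V$, and acts on $V$ by affine maps with $V$ acting by translations. As $y$ runs over the fibre of $x$, the affine maps of the $\R_y$ run over a conjugacy class under translations. Thus their translation parts run bijectively over a coset $c_x$ of $L_x$. This identifies $Y$ with $X[V,c]$.

In the other case choose an origin in each fibre. The stabilizer of $y$ in $V$ is $C_V(\R_y)$, so $v$ acts on the fibre of $x$ by adding $\alpha_x(v)$. Also $\R_{(y,1)}=\R_{(y,0)}r_y$ for $y\in X$. This gives \eqref{bin}.
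$\Box$

\begin{example}\label{galex}{\rm
The Galkin quandle $G(\Z_p,c)$ of \cite{CEHSY} is $\Z_3\times\Z_p$ with
$$(x,a)*(y,b)=(2y-x,\ -a+\mu(x-y)b+\tau(x-y)),$$
where $\mu$ takes the values $2,-1,-1$ and $\tau$ the values $0,0,c$. For $p\ne3$ the maps $\R_{(y,0)}^{-1}\R_{(y,1)}$ generate the plane of vectors in $\F_p^3$ with sum zero. By Proposition~\ref{splitprop}, $G(\Z_p,c)$ is a glide extension of the dihedral quandle of order $3$, with $W=S_3$.
}\end{example}

\section{Structure of connected quandles of squarefree order}\label{structsec}

Let $T$ be a non-abelian simple group and $1\ne s\in\Aut(T)$. The conjugacy class $s^T$ is a connected simple quandle \cite{Joy}, which we call an {\it almost simple class}.

\begin{definition}{\rm
A {\it seed of the first kind} is a connected quandle of squarefree order that is a covering of a direct product of $k\ge0$ almost simple classes. A {\it seed of the second kind} is a binary extension of a seed of the first kind of odd order.
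}\end{definition}

For $k=0$ we get the one-element quandle. It has no binary extension, and it is the only solvable seed.

\begin{theorem}\label{structthm}
$(A)$ A quandle of squarefree order is connected if and only if it is isomorphic to the last term of a sequence
$$X_0,\quad X_1=X_0[V_1,c_1],\quad\dots,\quad X_j=X_{j-1}[V_j,c_j],$$
where $X_0$ is a seed and $V_i$ is an admissible reflection representation of $X_{i-1}$ in a characteristic not dividing $|X_{i-1}|$. The groups of these representations are in Table~\ref{grouptab}.

$(B)$ The seed is determined by the quandle up to isomorphism.

$(C)$ Let $X,X'$ be connected of squarefree order prime to $p$, with admissible reflection representations $V,V'$ over $\F_p$. Then $X[V,c]\cong X'[V',c']$ if and only if there are an isomorphism $X\to X'$ and a linear isomorphism $V\to V'$ that together carry $\rho$ to $\rho'$ and $c$ to $c'$.
\end{theorem}

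We first prove a lemma on simple groups. It depends on their classification, and it is not needed for solvable quandles. The facts on groups of Lie type that we use are in \cite[Sections 2.3--2.6, 3.1]{GLS}.

\begin{lemma}\label{outlem}
Let $T$ be a non-abelian simple group and $s\in\Aut(T)$. If $|T:C_T(s)|$ is squarefree, then the image of $s$ lies in an abelian normal subgroup of $\Out(T)$.
\end{lemma}
{\it Proof.\/}
We may assume that $\Out(T)$ is not abelian. Then $T$ has type $A_l$ or ${}^2A_l$ $(l\ge2)$, $D_l$ or ${}^2D_l$ $(l\ge4)$, $E_6$ or ${}^2E_6$, over a field whose order $q$ is a power of a prime $\ell$. Moreover $q>2$ if $l=2$. The diagonal automorphisms form an abelian normal subgroup of $\Out(T)$, so it suffices to show that $s$ is inner-diagonal.

$1^\circ$ We claim that $s$ normalizes a Sylow $\ell$-subgroup $U$ with $|U:C_U(s)|\le\ell$.

A Sylow $\ell$-subgroup $U_0$ of $C_T(s)$ has index at most $\ell$ in one of $T$, and so $U_0\neq1$. Let $U$ be a maximal $s$-invariant $\ell$-subgroup containing $U_0$, and let $P=N_T(U)$. Then $U=O_\ell(P)$. By the Borel--Tits theorem $P$ is a proper parabolic subgroup and $C_T(U)\le U$. If $U$ is not a Sylow subgroup, then $U=U_0$, and so $[P,s]\le C_T(U)\le U$. But then $s$ normalizes every Sylow $\ell$-subgroup of $P$, contrary to maximality.

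$2^\circ$ Write $s=ud\sigma$, where $u\in U$, $d$ is diagonal, and $\sigma$ is a product of field and graph automorphisms. Suppose that $\sigma\ne1$. Filter $U$ by the height of roots in the untwisted root system. The product of the indices of the centralizers of $s$ in the layers is at most $|U:C_U(s)|$. Hence $s$ acts non-trivially on at most one layer.

Each layer is a direct sum of lines over $\F_q$ or $\F_{q^2}$, indexed by roots or by orbits of roots under the twisting. The element $u$ acts trivially, $d$ acts by a scalar on each line, and $\sigma$ permutes the lines semilinearly. So $s$ is non-trivial on a layer if $\sigma$ moves one of its lines or acts non-trivially on the field of one. This always happens on the first layer. In rank at least $3$ it also happens on the second, because every non-trivial symmetry of the Dynkin diagram moves a root of height two. Thus $T$ has type $A_2$ or ${}^2A_2$, and $s$ is trivial on the second layer.

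Now $\sigma$ is trivial on $\F_q$. The first layer is a plane over $\F_q$, and $s$ acts on it linearly with trace zero. Its fixed space has index $\ell$, so $q=\ell$ and its eigenvalues are $1$ and $-1$. The commutator identifies the second layer with the exterior square of the first, so $s$ acts there by $-1$. Hence $q=2$, a contradiction.
$\Box$

\bigskip

\noindent
{\it Proof of Theorem~\ref{structthm}.\/}
The quandles described in $(A)$ are connected by Lemma~\ref{connlem}. Conversely let $X$ be connected of squarefree order, with triple $(G,H,s)$, $G=\Inn(X)$. Call $X$ {\it reducible at $p$} if $G$ has a non-central minimal normal subgroup $V$ that is a $p$-group, with $p$ odd or $|V|=4$. By Proposition~\ref{splitprop} and induction, $(A)$ follows once we show that $X$ is a seed when it is reducible at no prime. We assume this in $1^\circ$--$4^\circ$.

\medskip

$1^\circ$ We claim that if $P=O_p(G)$ is not central, then it contains a non-central minimal normal subgroup of $G$. In particular $O_p(G)$ is central for odd $p$.

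We may assume that $P$ contains a central subgroup $Z$ of order $p$. The orbits of $P$ have size $p$, and on each of them $P$ induces the same group as $Z$. Thus $P$ is a submodule of the permutation module $\F_p^{X/P}$, and $Z$ consists of the constant functions. Since $p\nmid|X/P|$, we have $P=Z\times P_0$, where $P_0$ consists of the functions in $P$ with sum zero. The group $P_0$ is non-trivial and normal, and has no non-zero fixed vector. This proves the claim.

\medskip

$2^\circ$ Let $E$ be the product of the components of $G$, and let $F^*=F(G)E$ be the generalized Fitting subgroup, so that $C_G(F^*)\le F^*$. By Lemma~\ref{chieflem}, $E/Z(E)=T_1\times\dots\times T_k$, where each $T_i$ is a simple chief factor of $G$ and $|T_i:C_{T_i}(s)|$ is squarefree. The conjugates of $s$ generate $G$, so the image of $G$ in $\Out(T_i)$ is abelian by Lemma~\ref{outlem}. Hence $G/EC_G(E)$ is abelian.

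\medskip

$3^\circ$ Assume that $O_2(G)$ is central. We claim that $X$ is a seed of the first kind.

Put $Z=Z(G)$. Then $F(G)=Z$, so $C_G(E)=C_G(F^*)=Z$. By $2^\circ$ we have $G/Z=(T_1\times\dots\times T_k)\langle sZ\rangle\le\prod\Aut(T_i)$. Therefore $x\mapsto\R_xZ$ maps $X$ onto a product of almost simple classes.

Let $C=\{g\in G:[s,g]\in Z\}$. The map $g\mapsto[s,g]$ is a homomorphism $C\to Z$ with kernel $C_G(s)$, so $|C:C_G(s)|$ divides $|Z|$. Since $H\cap Z=1$, the squarefree number $|C:H|$ is divisible by $|C:C_G(s)|\cdot|Z|$. Hence $C=C_G(s)$. This says that $\R_xZ=\R_yZ$ implies $\R_x=\R_y$, so the map is a covering.

\medskip

$4^\circ$ Assume that $O_2(G)$ is not central. We claim that $X$ is a seed of the second kind.

By $1^\circ$, $O_2(G)$ contains a non-central minimal normal subgroup $V$, and its dimension $d$ is at least $3$. The group $W=G/C_G(V)$ is irreducible and generated by transvections. By \cite{McL2} it is ${\rm SL}_d(2)$, or $d\ge4$ and it is ${\rm Sp}_d(2)$, ${\rm O}^\pm_d(2)$ other than ${\rm O}^+_4(2)$, $S_{d+1}$ or $S_{d+2}$. In each case $W$ has a non-abelian simple subgroup of index at most $2$.

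Put $N=C_G(O_2(G))\cap EC_G(E)$ and consider the series
$$1\le N\le C_G(O_2(G))\le C_G(V)\le G.$$
By $1^\circ$ we have $N=EC_G(F^*)\le F^*$, so the chief factors of odd order below $N$ are central. The next section is central by $2^\circ$. The third is a $2$-group, since $C_G(V)$ centralizes every chief factor in $O_2(G)$ by Lemma~\ref{chieflem}. The last is $W$. Thus $V$ is the only non-central abelian factor of a chief series of $G$ through $V$. By $1^\circ$--$3^\circ$, $X/V$ is a seed of the first kind, and Proposition~\ref{splitprop} proves the claim. This completes $(A)$.

\medskip

$5^\circ$ We prove $(B)$. For a seed of the first kind the inner automorphism group is a central extension of a group $(T_1\times\dots\times T_k)\langle s\rangle$, so its abelian chief factors are central. A binary extension adds a normal $2$-group containing $V$, and then $V$ is the only non-central abelian chief factor by Lemma~\ref{chieflem}. So no seed is reducible.

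If $X$ is reducible at $p$ by $V_p$, then $X/V_p=X/O_p(G)$ depends only on $p$. If $X$ is also reducible at $q\ne p$, then $V_q$ acts non-trivially on $X/V_p$, because orbits of size $q$ cannot partition a set of size $p$. So $X/V_p$ is reducible at $q$ with quotient $X/V_pV_q$, and symmetrically. By induction, all maximal sequences of reductions end in the same quandle. By Lemma~\ref{connlem} the sequence in $(A)$, read backwards, is one of them.

\medskip

$6^\circ$ In $(C)$ one implication is clear. For the other, the fibres of the extensions are the orbits of $O_p$, so an isomorphism descends to $X\to X'$. By Lemma~\ref{uniqlem} the maps $\theta$ and $\theta'$ are then conjugate by an affine isomorphism. Its linear part carries $\rho$ to $\rho'$ and $c$ to $c'$.
$\Box$

\begin{remark}{\rm
The $15$ transpositions of $S_6$ form a seed of the first kind, and the $30$ reflections of the Weyl group of type $D_6$ form one of the second kind. Connected coverings correspond to subgroups of the fundamental group of a quandle \cite{Eis}. Listing the seeds of the first kind is therefore a question on subgroups of squarefree index in simple groups and their central extensions (compare \cite{LS}). We do not pursue it here.
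}\end{remark}

\section{Isomorphism classes}\label{isomsec}

In this section we make Theorem~\ref{structthm} explicit for solvable quandles. The solvable groups in Table~\ref{grouptab} are the cyclic groups, $G_8$, and $G(m,m,r)$ with $r\le4$.

\bigskip

\noindent
{\bf Notation.}
Let $r\in\{2,3,4\}$, and let $m\ge1$ be prime to $r$ with $m\binom r2$ squarefree. Let $\Lambda$ be the subgroup of vectors with sum zero in $\Z_m^r$, where $\Z_m=\Z/m\Z$. The affine maps
$$t_{ij}(a):u\mapsto u\cdot(i\,j)+a(e_i-e_j),\qquad i\ne j,\ a\in\Z_m,$$
form a generating conjugacy class $M_r(m)$ of $\Lambda\rtimes S_r$. It is the fibre product over $M_r(1)$ of the quandles $M_r(q)$ for the primes $q\mid m$. The action of $M_r(q)$ on $\Lambda$ is an affine representation with $W=S_r$, whose values have fixed points. We fix identifications
$$M_2(3)=M_3(1),\qquad M_3(2)=M_4(1),$$
which come from $\Z_3\rtimes S_2\cong S_3$ and $\Z_2^2\rtimes S_3\cong S_4$.

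For $\zeta\in\overline{\F}_p$ of order $m>1$, let $\rho_\zeta$ be the representation of $M_r(m)$ obtained by sending $(a_i)\in\Lambda$ to ${\rm diag}(\zeta^{a_i})$ and permutations to permutation matrices. Its group is the reduction of $G(m,m,r)$. It has a form over $\F_p$, unique up to isomorphism, if $\zeta\in\F_p$, or if $r=2$ and $\zeta+\zeta^{-1}\in\F_p$. Restriction to $\Lambda$ shows that
\begin{equation}\label{zeta}
\rho_\zeta\cong\rho_{\zeta'}\iff \zeta'=\zeta,\ \mbox{ or }\ r=2\mbox{ and }\zeta'=\zeta^{-1}.
\end{equation}

The quotient of $G_8$ by its center is $S_4=\Aff(\F_2^2)$. The group $G_8$ has two classes of reflections of order $4$, distinguished by their determinants, and each maps bijectively onto the class of $4$-cycles.

\begin{lemma}\label{glidelem}
Let $X$ be connected and solvable of squarefree order prime to $p$, and let $\rho$ be an admissible reflection representation over $\F_p$. The glides for $\rho$ form a space of dimension $1$ if $W$ is $G(m,m,2)$ or $G(2,2,3)$, and of dimension $0$ otherwise.
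\end{lemma}
{\it Proof.\/}
Take the triple generated by $\rho$, with base point $e$. Let $\bar H$ be the image of its subgroup in $W$, and put $s=\rho(e)$ and $C=C_W(s)$. Glides correspond to the vectors of $V/L_e$ fixed by $\bar H$.

The number $|W:\bar H|=|\rho(X)|\cdot|C:\bar H|$ divides $|X|$, so its two factors are coprime. Also $|C:\bar H|$ divides $|W:\langle s\rangle|$, which divides $|W'|$. For the cyclic groups, $G(m,m,2)$, $G(m,m,3)$, $G(m,m,4)$ and $G_8$, the order of $W'$ is $1$, $m$, $3m^2$, $12m^3$ and $24$. In each case its prime factors divide $|\rho(X)|$. Hence $\bar H=C$.

For a cyclic group $V/L_e=0$, and for $G_8$ we have $-1\in C$. For $G(m,m,r)$ take $s$ to be the image of $t_{12}(0)$. Then $V/L_e$ has the basis $e_1,e_3,\dots,e_r$ over $\overline{\F}_p$, and $s$ acts trivially on it. If $r=2$, then $C=\langle s\rangle$. If $r=3$, then $C$ is generated by $s$ and ${\rm diag}(\zeta,\zeta,\zeta^{-2})$, whose fixed space on $V/L_e$ is a line for $m=2$ and zero otherwise. If $r=4$, then $C$ contains ${\rm diag}(\zeta,\zeta,\zeta^{-1},\zeta^{-1})$.
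$\Box$

\begin{definition}{\rm
Let $n$ be squarefree. A {\it diagram} $\D$ for $n$ assigns to each prime $p\mid n$ one label of the following types.
\begin{itemize}
\item $A(t)$, where $t\in\F_p\setminus\{0,1\}$.
\item $B(r,m,\zeta,\varepsilon)$, where $r\in\{2,3,4\}$, $m>1$ is a product of distinct primes from the set $P_r$ below, and $\zeta\in\overline{\F}_p$ has order $m$. For $r\ge3$ we require $\zeta\in\F_p$. For $r=2$ we require $\zeta+\zeta^{-1}\in\F_p$, and we do not distinguish $\zeta$ from $\zeta^{-1}$. We allow $\varepsilon\in\{0,1\}$ if $r=2$ or $(r,m)=(3,2)$, and otherwise $\varepsilon=0$.
\item $C(i)$, where $i\in\F_p$ has order $4$. This is allowed only if the prime $2$ has the label $B(2,3,\zeta,1)$.
\end{itemize}
Here $P_2$, $P_3$ and $P_4$ are the sets of primes labeled $A(-1)$, $B(2,3,\zeta,0)$ and $B(3,2,-1,0)$, respectively.
}\end{definition}

We build a quandle $X(\D)$ from a point by one glide extension for each $p\mid n$. The primes are taken in any order in which each comes after those its label refers to. The elements are tuples $(v_p)_{p\mid n}$, and the extension at $p$ gives an affine representation $\theta_p$ with linear part $\rho_p$, as follows.
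\begin{itemize}
\item For $A(t)$, $\rho_p$ is multiplication by $t$ on $\F_p$.
\item For $B(r,m,\zeta,\varepsilon)$, $\rho_p$ is the form over $\F_p$ of $\rho_\zeta\circ f_{r,m}$, where $f_{r,m}=(\theta_q)_{q\mid m}$ is a surjection onto $M_r(m)$. The glide is zero if $\varepsilon=0$ and non-zero if $\varepsilon=1$.
\item For $C(i)$, $\rho_p(x)$ is the reflection of determinant $i$, in the reduction of $G_8$, that lies over the $4$-cycle $\theta_2(x)$.
\end{itemize}
The map $f_{r,m}$ makes sense for the following reason. For $q\in P_r$ the glide is zero, and $\rho_q$ is the representation of $S_r$ on $\Lambda$, pulled back along a surjection onto $M_r(1)$. This surjection is the constant map, $f_{2,3}$ or $f_{3,2}$ for $r=2,3,4$, and does not depend on $q$. So $\theta_q$ maps onto $M_r(q)$, and the coordinates $v_q$ can be chosen independently. By Lemma~\ref{glidelem}, $X(\D)$ is well defined up to isomorphism.

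The group of units $\Z_n^*$ acts on diagrams: $\lambda$ replaces $\zeta$ by $\zeta^\lambda$ in every label of type $B$.

\begin{theorem}\label{isomthm}
Let $n$ be squarefree. The solvable connected quandles of order $n$ are, up to isomorphism, exactly the quandles $X(\D)$. Moreover $X(\D)\cong X(\D')$ if and only if $\D$ and $\D'$ lie in the same orbit of $\Z_n^*$.
\end{theorem}

The proof uses the following lemma.

\begin{lemma}\label{surjlem}
Let $f:X(\D)\to M_r(m)$ be a surjective homomorphism, with $m>1$. Then every prime factor of $m$ lies in $P_r$. Up to conjugation in $\Lambda\rtimes S_r$, the map $f$ is $f_{r,m}$ followed by $t_{ij}(a)\mapsto t_{ij}(\lambda a)$ for some $\lambda\in\Z_m^*$.
\end{lemma}
{\it Proof.\/}
For $q\mid m$, the component of $f$ in $M_r(q)$ is an affine representation. It is conjugate to $\theta_q$ by Lemma~\ref{uniqlem}. So $\rho_q$ has dimension $r-1$ and group $S_r$, and the glide is zero. This forces $q\in P_r$.

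The linear part of the conjugating map normalizes $S_r$. Every automorphism of $S_r$ is inner and the representation is absolutely irreducible, so this linear part is $\lambda_q\sigma_q$ with $\lambda_q\in\F_q^*$ and $\sigma_q\in S_r$. For $r=2$ we may take $\sigma_q=1$. For $r\ge3$, conjugation by $\sigma_q$ carries the projection of $f_{r,m}$ to $M_r(1)$ into that of $f$, so $\sigma_q$ is independent of $q$. The Chinese remainder theorem combines the scalars $\lambda_q$, and also the translation parts.
$\Box$

\bigskip

\noindent
{\it Proof of Theorem~\ref{isomthm}.\/}
Each $X(\D)$ is solvable and connected by Lemma~\ref{connlem}.

\medskip

$1^\circ$ We claim that the list is complete. By Theorem~\ref{structthm} and induction, a solvable connected quandle of order $n>1$ is $X[V,c]$, where $X=X(\D)$ has order $n/p$. We find a label for $p$ according to the solvable group $W$.

If $W$ is cyclic, the label is $A(t)$. If $W$ is $G(m,m,r)$, then $\rho\cong\rho_\zeta\circ f$ over $\overline{\F}_p$ for a surjection $f:X\to M_r(m)$. By Lemma~\ref{surjlem} this is $\rho_{\zeta^\lambda}\circ f_{r,m}$. With Table~\ref{grouptab} and Lemma~\ref{glidelem} we obtain a label of type $B$.

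If $W$ is $G_8$, then the generating class $\rho(X)$ consists of reflections of order $4$. Dividing by the center gives a surjection from $X$ onto the $4$-cycles of $\Aff(\F_2^2)$. This is an affine representation whose values have no fixed points, and by Lemma~\ref{uniqlem} it is conjugate to $\theta_2$. Hence $2$ has the label $B(2,3,\zeta,1)$. After conjugation in $W$, $\rho$ is the representation attached to a label $C(i)$, and $c=0$ by Lemma~\ref{glidelem}.

\medskip

$2^\circ$ Let $\psi:X(\D)\to X(\D')$ be an isomorphism. By Lemma~\ref{uniqlem}, $\theta'_p\circ\psi$ is conjugate to $\theta_p$ for every $p$. The linear group determines the type of the label and the numbers $r,m$. The determinant gives $t$ or $i$, and the existence of fixed points gives $\varepsilon$. So the diagrams can differ only in the roots $\zeta$.

For each $r$ with $P_r\ne\emptyset$, apply Lemma~\ref{surjlem} to $f'_{r,m}\circ\psi$, where $m$ is the product of all primes in $P_r$. Since the sets $P_r$ are disjoint, the resulting scalars are reductions of a single $\lambda\in\Z_n^*$. Then $\rho_{\zeta'^\lambda}\cong\rho_\zeta$ for every pair of corresponding labels of type $B$. By \eqref{zeta}, $\lambda$ carries $\D'$ to $\D$.

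\medskip

$3^\circ$ Conversely suppose that $\lambda$ carries $\D'$ to $\D$. Changing the sign of $\lambda$ at all primes of $P_2$ does not affect this, so we may assume $\lambda\equiv1\pmod3$ if $3\in P_2$. Multiply the coordinate $v_q$ by $\lambda$ for all $q\in P_2\cup P_3\cup P_4$. This does not change $f_{2,3}$, $f_{3,2}$ or $\theta_2$, when they are defined. So it respects the operation in these coordinates, and it does not change the representations of type $A$ or $C$. It pulls $\rho_{\zeta'}\circ f'_{r,m}$ back to $\rho_{\zeta'^\lambda}\circ f_{r,m}\cong\rho_\zeta\circ f_{r,m}$. Since a non-zero glide is unique up to a scalar, the map extends over the remaining coordinates to an isomorphism $X(\D)\to X(\D')$.
$\Box$

\section{Properties and numbers of the quandles}\label{propsec}

We first locate the Latin quandles and the keis in the list.

\begin{proposition}\label{latinprop}
The Latin quandles of squarefree order $n$ are exactly the quandles $X(\D)$ with $n$ odd.
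\end{proposition}
{\it Proof.\/}
A finite Latin quandle is connected, and it is solvable by a theorem of Stein \cite{Ste}. So it is some $X(\D)$. By \eqref{op}, $X[V,c]$ is Latin if and only if $X$ is Latin and no $\rho(x)$ fixes a non-zero vector of any $L_y$. This fails for $p=2$ and $x=y$.

If $n$ is odd, the only labels are $A(t)$, for which the condition is clear, and $B(r,m,\zeta,\varepsilon)$ with $r\le3$ and $m$ odd. In the second case $L_y$ is spanned over $\overline{\F}_p$ by a vector $e_i-\eta e_j$, where $\eta$ is a power of $\zeta$. A reflection with the same pair of indices fixes this vector only if $-\eta$ is a power of $\zeta$, which is impossible since $m$ and $p$ are odd. A reflection with another pair of indices changes the support of the vector, because $r\le3$.
$\Box$

\begin{proposition}\label{keiprop}
The quandle $X(\D)$ is a kei if and only if every label is $A(-1)$ or of type $B$ with $\varepsilon=0$.
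\end{proposition}
{\it Proof.\/}
The maps $\theta_p$ embed $X(\D)$ in the product of the groups $V_p\rtimes W_p$ that their images generate, and these groups have trivial centers. So $X(\D)$ is a kei if and only if $\theta_p(x)^2=1$ for all $p$ and $x$. This holds exactly when $\rho_p(x)$ has order $2$ and the glide is zero.
$\Box$

\bigskip

Let $N(n)$ be the number of isomorphism classes of solvable connected quandles of order $n$. For odd squarefree $n$ it is the number of Latin quandles. We write $(a,b)$ for the greatest common divisor and $\phi$ for Euler's function, and put
\begin{align*}
\delta_p(a)&=(a,p-1)+(a,p+1)-2,\\
u_p(a,a')&=\frac{p(p-3)}{p-1}+\delta_p(a)+\delta_p(a'),\\
w_p(b)&=(b,p-1)-\frac p{p-1}.
\end{align*}

\begin{theorem}\label{countthm}
Let $k$ be squarefree and prime to $6$. Then $N(2k)=0$, and
\begin{align*}
N(k)&=\sum_{aa'\mid k}\frac1{\phi(aa')}\prod_p u_p(a,a'),\\
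N(3k)&=\sum_{aa'b\mid k}\frac1{\phi(aa'b)}\prod_p\bigl(u_p(3a,a')+w_p(b)\bigr),\\
N(6k)&=\sum_{aa'b\mid k}\frac1{\phi(aa'b)}\prod_p\bigl(u_p(3a,a')+w_p(b)+(4,p-1)-2\bigr)\\
&\quad+\sum_{aa'bd\mid k}\frac1{\phi(aa'bd)}\prod_p\bigl(u_p(3a,a')+w_p(2b)+w_p(d)+1\bigr).
\end{align*}
The sums run over ordered tuples of positive integers. Each product runs over the primes $p\mid k$ that divide no entry of the tuple.
\end{theorem}
{\it Proof.\/}
The prime $3$ can only have the label $A(-1)$. The prime $2$ can only have a label $B(2,3,\zeta,\varepsilon)$, and so $N(2k)=0$.

By Theorem~\ref{isomthm} and Burnside's lemma, $\phi(n)N(n)$ is the number of pairs $(\lambda,\D)$ in which $\lambda$ fixes $\D$. If $3\mid n$, the two values of $\lambda$ modulo $3$ contribute equally, as one sees by changing the sign of $\lambda$ at all primes of $P_2$. So we may take $\lambda\equiv1\pmod3$ and divide by $\phi(k)$ instead.

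Among the primes dividing $k$, let $a$, $b$, $d$ be the products of those in $P_2$, $P_3$, $P_4$ at which $\lambda\equiv1$, and let $a'$ be the product of those in $P_2$ at which $\lambda\equiv-1$. A label $B(r,m,\zeta,\varepsilon)$ is fixed exactly when $m$ divides $3a$ or $a'$ for $r=2$, divides $2b$ for $r=3$, and divides $d$ for $r=4$. Here the factors $3$ and $2$ are present only if $3\in P_2$ and $2\in P_3$, respectively.

Thus, once $a,a',b,d$ and the label of $2$ are given, the choices at the other primes $p$ are independent. We count the choices of a label together with a residue of $\lambda$ modulo $p$, and divide by $p-1$.
\begin{itemize}
\item The labels $A(t)$ with $t\ne-1$ give $p-3$. The label $A(-1)$ requires $\lambda\not\equiv\pm1$, and gives $(p-3)/(p-1)$.
\item For odd $h$ there are $\delta_p(h)$ roots $\zeta\ne1$ with $\zeta^h=1$ and $\zeta+\zeta^{-1}\in\F_p$. Inversion halves this number and $\varepsilon$ doubles it. Together with the first item, this gives $u_p$.
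\item If $3\mid n$, there are $(h,p-1)-1$ fixed labels with $r=3$ and $\varepsilon=0$, where $h$ is $b$ or $2b$. We must subtract $1/(p-1)$ for the choice $p\in P_3$, $\lambda\equiv1$, which was counted in the second item but is excluded since $p\nmid b$. This gives $w_p(h)$.
\item If $2$ has $\varepsilon=1$, there are $(4,p-1)-2$ labels $C(i)$.
\item If $2$ has $\varepsilon=0$, the label $B(3,2,-1,1)$ gives $1$. The labels with $r=4$, less the excluded choice $p\in P_4$, $\lambda\equiv1$, give $w_p(d)$.
\end{itemize}
Each prime $p$ dividing $aa'bd$ contributes $1/(p-1)$, and the formulas follow.
$\Box$

\begin{corollary}
For odd squarefree $n$, the isomorphism classes of Bruck loops of order $n$ correspond bijectively to the orbits of $\Z_n^*$ on the diagrams of Proposition~\ref{keiprop}. Their number is given by the formulas for $N(k)$ and $N(3k)$, with $u_p(a,a')$ replaced by
$$\frac{p-3}{p-1}+\frac{\delta_p(a)+\delta_p(a')}2 .$$
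\end{corollary}
{\it Proof.\/}
Up to isomorphism, Bruck loops of odd order correspond bijectively to Latin keis of the same order (see \cite{SV}). In the preceding proof we omit the labels with $t\ne-1$ or $\varepsilon=1$.
$\Box$

\begin{table}[ht]
$$
\begin{array}{c|cccccccccccc}
n&6&15&21&30&42&55&66&78&105&165&210&330\\ \hline
N(n)&2&5&7&14&16&29&24&30&35&58&112&176
\end{array}
$$
\caption{Numbers of solvable connected quandles}\label{numtab}
\end{table}

\begin{example}{\rm
Some values of $N(n)$ are given in Table~\ref{numtab}. Let $n=pq$ with odd primes $q<p$. There are $(p-2)(q-2)$ diagrams with two labels of type $A$, and they give the Alexander quandles. In every other diagram $q$ has the label $A(-1)$ and $p$ has a label $B(2,q,\zeta,\varepsilon)$, which requires $p\equiv\pm1\pmod q$. These form two orbits, one of which gives a kei. This recovers the results of \cite{Bon,KNV} quoted in the Introduction. For $q=3$ the two quandles are $G(\Z_p,0)$ and $G(\Z_p,1)$ of Example~\ref{galex}.

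The group $G_8$ first occurs at order $30$. The first Latin quandle with a label of rank $r=3$ has order $165$, with the labels $A(-1)$, $B(2,3,\zeta,0)$, $B(3,5,\zeta',0)$ at $3,5,11$. It is a kei, and it gives one of the six Bruck loops of that order. Rank $r=4$ first occurs at order $330$, with the labels $A(-1)$, $B(2,3,\zeta,0)$, $B(3,2,-1,0)$, $B(4,5,\zeta',0)$ at $3,2,5,11$.
}\end{example}

\end{document}
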